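\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\mb}{\mathbf}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\mathrm{Trace}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nt}[1]{\|#1\|_{\tau}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}
\title{The Large-System Capacity of the Multi-Antenna Multicast Channel: Exact Limits and a Transition at $N^2$ Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $N$ antennas sends a common message to $K$ single-antenna receivers over known, independent Rayleigh channels. At signal-to-noise ratio $P$, the capacity is $\log_2(1+Pv)$, where the gain $v$ is the value of a random semidefinite program. Earlier work gave its order of growth. We determine its exact asymptotics as $N\to\infty$, from bounded $K$ to exponentially large $K$. Whenever $\ln K=o(N)$, the capacity is $\log_2(1+P(1+\sqrt{N/K})^2)+o(1)$. We also obtain the leading term of $v-1$ throughout this range. It is $2\sqrt{N/K}+N/K$ for $K\ll N^2$, and $-\sqrt{2\ln(K/N^2)/N}$ for $K\gg N^2$. For $K\sim\alpha N^2$, $\sqrt N(v-1)$ converges to an explicit constant, given by water-filling over the semicircle law, which changes sign at $\alpha=1$. Channel knowledge can therefore lift every receiver above the mean signal-to-noise ratio of isotropic transmission for $(1-\epsilon)N^2$ receivers, but not for $(1+\epsilon)N^2$.
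\end{abstract}

\section{Introduction}\label{SecIntro}

In physical-layer multicasting, a transmitter delivers the same data to a group of receivers, so the rate is set by the weakest of them. With an antenna array and channel state information (CSI), the transmitter can shape its input covariance to help the weak receivers. The best covariance solves a semidefinite program (SDP). This program gives the capacity of the channel \cite{JL}. It is also the standard relaxation of multicast beamforming \cite{SDL} and the benchmark for practical schemes \cite{WMS}. It has no closed-form solution in general, which leads to the question of its typical value in a large system.

Jindal and Luo \cite{JL} found the order of growth of the capacity under Rayleigh fading. In particular, it is of constant order when the number $K$ of receivers is proportional to the number $N$ of antennas. Their bounds do not determine the constant. Later work showed that isotropic signaling keeps the rate from vanishing once $N$ grows faster than $\ln K$ \cite{MBK,NYK}, and described the optimal beamformer for fixed $K$ and large $N$ \cite{XTW}. To our knowledge, the limit for $K$ proportional to $N$ has remained open. So has the question of how many receivers can benefit from CSI at once.

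In this paper we answer both questions. Averaging over the receivers bounds the gain by the largest eigenvalue of their sample covariance matrix. We show that the advantage over unit gain allowed by this bound is attained, to first order, for all $K=o(N^2)$. At $K\sim\alpha N^2$, the number of receivers matches the number of real parameters of a covariance matrix, and a different formula takes over. Beyond that point, CSI reduces the effective number of receivers from $K$ to $K/N^2$. The common tool is Lemma~\ref{LemRepair}. It shows that if a covariance serves the receivers up to a small mean-square deficit, then the remaining freedom in the covariance suffices to serve all of them.

Several ideas are borrowed. Montanari and Sen \cite{MS} showed that an SDP with diagonal constraints attains a spectral bound by spreading its solution over many top eigenvectors. Our covariance for $K=o(N^2)$ follows this principle. For $K\sim\alpha N^2$, the closest work concerns fitting an ellipsoid through random points. Bandeira and Maillard \cite{BM}, building on \cite{MSa}, compared that problem with a Gaussian one, and its exact threshold was recently established in \cite{MW,CPTX,KS}. We use the same type of comparison. Like Misiakiewicz and Wen \cite{MW}, we also separate the largest entries of a dual vector and the largest eigenvalues of a candidate matrix. Those papers locate a feasibility threshold for equality constraints. Here we compute an optimal value under inequality constraints and a power constraint, and we also treat $K$ far below and far above $N^2$.

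Sec.~\ref{SecModel} describes the channel. Sec.~\ref{SecDesign} gives the dual form of the problem and two lemmas. The main result is in Sec.~\ref{SecAsym} and is illustrated in Sec.~\ref{SecExamples}. Sec.~\ref{SecConcl} concludes. The appendices contain the results we quote and the longer proofs.

\section{System Model}\label{SecModel}

\emph{Notations}. Bold capitals are matrices and bold lower-case letters are vectors. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. For an $N\times N$ Hermitian matrix, let $\tau(\mb A)=\tr(\mb A)/N$ and $\nt{\mb A}=\tau(\mb A^2)^{1/2}$. We write $t^+=\max(t,0)$ and $t^-=(-t)^+$. These operations act on the entries of a vector and on the eigenvalues of a Hermitian matrix. The all-ones vector is $\mb 1$, the restriction of $\mb a$ to an index set $T$ is $\mb a_T$, and $\Delta_K$ is the set of probability vectors of length $K$. All limits are taken as $N\to\infty$ with $K=K(N)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. The constants $C,c>0$ do not depend on $N$ and may change from line to line.

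Receiver $k\in\{1,\dots,K\}$, also called user $k$, observes
\begin{equation}
y_k=\mb h_k^H\mb s+n_k,\qquad \E\|\mb s\|^2\le P,
\end{equation}
where $n_k\sim\mathcal{CN}(0,1)$. The vectors $\mb h_k\sim\mathcal{CN}(\mb 0,\Id_N)$ are independent, stay fixed during the transmission, and are known at all terminals. Every receiver must decode the same message. The capacity is \cite{JL}
\begin{equation}\label{EqCap}
\mathsf C=\log_2(1+Pv),\qquad
v=\max_{\mb Q\succeq\mb 0,\ \tr(\mb Q)=1}\ \min_{k}\ \mb h_k^H\mb Q\mb h_k .
\end{equation}
Any covariance chosen without CSI gives each user a mean gain of $1$. We therefore compare $v$ with $1$.

\section{Covariance Design}\label{SecDesign}

We first center the problem and write down its dual. We then show how to pass from serving most users to serving all of them. Finally, we introduce a Gaussian model for the case $K\sim\alpha N^2$.

\subsection{Dual Form}

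Let $\cM=\{\mb M\succeq\mb 0:\tau(\mb M)=1\}$. For Hermitian $\mb A$ and $\mb p\in\mathbb R^K$, define
\begin{equation}
x_k(\mb A)=\frac{\mb h_k^H\mb A\mb h_k-\tr(\mb A)}{\sqrt N},\qquad
\mb Y_{\mb p}=\sqrt N\sum_{k}p_k(\mb h_k\mb h_k^H-\Id).
\end{equation}
Let $\mb x(\mb A)$ be the vector with entries $x_k(\mb A)$, so that $\tau(\mb A\mb Y_{\mb p})=\mb p^T\mb x(\mb A)$. Setting $\mb Q=\mb M/N$ and applying the minimax theorem gives
\begin{equation}\label{EqDual}
u\triangleq\sqrt N(v-1)=\max_{\mb M\in\cM}\min_k x_k(\mb M)=\min_{\mb p\in\Delta_K}\lmax(\mb Y_{\mb p}).
\end{equation}
Equivalently, $v=\min_{\mb p\in\Delta_K}\lmax(\sum_kp_k\mb h_k\mb h_k^H)$.

If $\mb A$ has eigenvalues $\mu_i$, then $x_k(\mb A)$ is distributed as $N^{-1/2}\sum_i\mu_i(E_i-1)$, with independent unit exponential variables $E_i$. It is thus centered, its sub-exponential norm is at most $C\nt{\mb A}$, and
\begin{equation}\label{EqMoments}
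\E[x_k(\mb A)x_k(\mb A')]=\tau(\mb A\mb A'),\qquad \E[x_k(\mb A)^4]\le 9\nt{\mb A}^4 .
\end{equation}
Since $\E e^{-\lambda(E_i-1)}\le e^{\lambda^2/2}$ for $\lambda\ge0$, we also have
\begin{equation}\label{EqTail}
\Prob\big(x_k(\mb A)\le -s\nt{\mb A}\big)\le e^{-s^2/2}\quad\text{for nonzero }\mb A\succeq\mb 0\text{ and }s\ge0 .
\end{equation}

\subsection{Serving the Remaining Users}

For a target level $\kappa$, the vector $(\kappa\mb 1-\mb x(\mb M))^+$ lists the deficits of the users under $\mb M$. The capacity depends on the largest deficit. The next lemma lets us work with the Euclidean norm instead.

\begin{lemma}[Removal of deficits]\label{LemRepair}
Assume $\ln K\le\ln^2N$ and let $\ell=1+(\ln(K/N^2))^+$. There is an absolute constant $C$ such that, w.h.p.,
\begin{equation}\label{EqSpread}
N\|\mb p\|\le C\big(\lmax(\mb Y_{\mb p})^++\ell\big)\quad\text{for all }\mb p\in\Delta_K .
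\end{equation}
On this event, all $\mb M\in\cM$ and all real $\kappa$ satisfy
\begin{equation}\label{EqRepair}
u\ge\kappa-C(u^++\ell)\,\frac{\|(\kappa\mb 1-\mb x(\mb M))^+\|}{N}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{AppRepair}.\end{IEEEproof}

Inequality (\ref{EqSpread}) says that dual weights concentrated on few users are far from optimal, because a small group of users can always be served well. Note that $\mb M$ and $\kappa$ in (\ref{EqRepair}) may depend on the channels.

\subsection{Gaussian Comparison}

Let $\mb G_0,\dots,\mb G_K$ be independent matrices from the Gaussian unitary ensemble. They are normalized so that the process $\gamma_k(\mb A)=\tr(\mb A\mb G_k)$ has covariance $\tau(\mb A\mb A')$. The spectrum of $\mb G_0$ then converges to the semicircle law on $[-2,2]$, and $\|\mb G_0\|\to2$. Write $\boldsymbol\gamma(\mb A)=(\gamma_1(\mb A),\dots,\gamma_K(\mb A))^T$.

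\begin{lemma}[Comparison]\label{LemCompare}
Fix $B,L<\infty$. For each $N$, let $\cN$ be a deterministic nonempty set of Hermitian matrices of spectral norm at most $L$, with $\ln|\cN|\le BK$. Let $\mb a$ have i.i.d. entries with $\E a_1^4\le B$, independent of the processes $(\mb x(\mb M))_{\mb M\in\cN}$ and $(\boldsymbol\gamma(\mb M))_{\mb M\in\cN}$. Put
\[
Z_x=\frac1K\min_{\mb M\in\cN}\|(\mb a-\mb x(\mb M))^+\|^2,\qquad
Z_\gamma=\frac1K\min_{\mb M\in\cN}\|(\mb a-\boldsymbol\gamma(\mb M))^+\|^2 .
\]
Then $\E Z_x-\E Z_\gamma\to0$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{AppCompare}.\end{IEEEproof}

\section{Asymptotic Capacity}\label{SecAsym}

\subsection{Water-Filling over the Semicircle Law}

\begin{definition}[Critical margin]\label{DefKappa}
Let $\xi$ follow the semicircle law on $[-2,2]$ and let $g$ be a real standard Gaussian variable. For $b<2$, let $m_j(b)=\E[((\xi-b)^+)^j]$ and
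\begin{equation}
f_b(t)=\frac{(t-b)^+}{m_1(b)},\qquad \sigma_b=\frac{\sqrt{m_2(b)}}{m_1(b)},\qquad w_b=b+\frac{m_2(b)}{m_1(b)} .
\end{equation}
Let $\Phi(\kappa,\sigma)=\big(\E[((\kappa-\sigma g)^+)^2]\big)^{1/2}$. For $\alpha>0$, the critical margin is
\begin{equation}\label{EqKappa}
\kappa^\star(\alpha)=\sup\big\{\kappa:\ \sqrt\alpha\,\Phi(\kappa,\sigma_b)\le w_b\ \text{ for some } b<2\big\}.
\end{equation}
\end{definition}

The function $f_b$ is a water-filling profile with $\E f_b(\xi)=1$, $\E f_b(\xi)^2=\sigma_b^2$ and $\E[\xi f_b(\xi)]=w_b\in(0,2)$. A large $b$ concentrates the power on the best modes, which raises $w_b$ but also raises the spread $\sigma_b$ between users. The term $\Phi$ is the one that appears in Gardner's formula for the perceptron \cite{Gardner}. It increases continuously and strictly from $0$ to $\infty$ in $\kappa$, so $\kappa^\star(\alpha)$ is finite.

\begin{lemma}[Sign of the margin]\label{LemSign}
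The margin $\kappa^\star(\alpha)$ is positive for $\alpha<1$, zero for $\alpha=1$, and negative for $\alpha>1$.
\end{lemma}
\begin{IEEEproof}
By the Cauchy--Schwarz inequality, $w_b\le\sigma_b(\E[(\xi^+)^2])^{1/2}=\sigma_b/\sqrt2$, with equality at $b=0$. Also $\Phi(0,\sigma)=\sigma/\sqrt2$. This settles $\alpha\le1$. For $\alpha>1$, any admissible $\kappa$ in (\ref{EqKappa}) is negative. Since $\Phi(\kappa,\sigma)\ge\sigma/\sqrt2-|\kappa|$ and $\sigma_b\ge1$, it satisfies $|\kappa|\ge(1-\alpha^{-1/2})/\sqrt2$.
\end{IEEEproof}

\subsection{Asymptotic Multicast Gain}

\begin{theorem}[Asymptotic gain]\label{ThMain}
The gain $v$ in (\ref{EqCap}) behaves as follows.
\begin{enumerate}
\item If $K=o(N^2)$, then $v-1=(1+o_P(1))\big(2\sqrt{N/K}+N/K\big)$.
\item If $K/N^2\to\alpha\in(0,\infty)$, then $\sqrt N(v-1)\to\kappa^\star(\alpha)$ in probability.
\item If $K/N^2\to\infty$ and $\ln K=o(N)$, then $v-1=-(1+o_P(1))\sqrt{2\ln(K/N^2)/N}$.
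\item If $(\ln K)/N\to\rho\in(0,\infty)$, then $v$ converges in probability to the root $s\in(0,1)$ of $s-1-\ln s=\rho$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendices~\ref{AppSub}, \ref{AppCrit} and \ref{AppSuper}.\end{IEEEproof}

\begin{corollary}[Capacity and transition]\label{CorCap}
If $\ln K=o(N)$, then, uniformly in $P>0$,
\begin{equation}\label{EqFirst}
\mathsf C=\log_2\Big(1+P\big(1+\sqrt{N/K}\big)^2\Big)+o_P(1).
\end{equation}
Moreover, $v>1$ w.h.p. if $\limsup K/N^2<1$, and $v<1$ w.h.p. if $\liminf K/N^2>1$.
\end{corollary}
\begin{IEEEproof}
In parts 1--3 of Theorem~\ref{ThMain}, $v/(1+\sqrt{N/K})^2\to1$ in probability. Every subsequence has a further subsequence in one of these regimes, which proves (\ref{EqFirst}). The second claim follows from part 2, Lemma~\ref{LemSign}, and the fact that $v$ does not increase when users are added.
\end{IEEEproof}

\section{Numerical Examples}\label{SecExamples}

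The values in this section are evaluations of the limit formulas, not simulations.

\subsection{Proportional Number of Users}

Isotropic signaling achieves the gain $v_{\rm iso}=\min_k\|\mb h_k\|^2/N$, which tends to $1$ when $K$ is proportional to $N$. At $P=10$ dB it gives $3.46$ bits per channel use. The capacity has the following limits.
\begin{center}
\begin{tabular}{c|cccc}
$K/N$ & $1/4$ & $1$ & $4$ & $16$\\\hline
$v$ & $9$ & $4$ & $2.25$ & $1.5625$\\
$\mathsf C$ (bits) & $6.51$ & $5.36$ & $4.55$ & $4.06$
\end{tabular}
\end{center}
With as many users as antennas, CSI is worth $6$ dB.

\subsection{Polynomial Number of Users}

Let $K\sim N^d$. By (\ref{EqMD}) below, $v_{\rm iso}-1\sim-\sqrt{2d\ln N/N}$. For $1<d<2$, the optimal covariance turns this loss into a gain $v-1\sim2N^{(1-d)/2}$. For $d>2$, it reduces the loss by the factor $\sqrt{1-2/d}$. At the transition $K\sim N^2$, the margin in (\ref{EqKappa}) is attained at $b=0$. This profile leaves half of the modes unused and has $w_0=3\pi/8$.

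\section{Conclusions}\label{SecConcl}

We determined the large-system capacity of the Rayleigh multicast channel with single-antenna receivers, together with the leading term of the gain over $1$. The gain follows the largest eigenvalue of the sample covariance matrix for $K=o(N^2)$ and falls below $1$ at $N^2$ users. It agrees with isotropic signaling to first order once $K$ is superpolynomial. Our results concern the optimal value. We have not determined the rank or the eigenvalue law of an optimal covariance, nor the fluctuations of $v$. Correlated fading, unequal path losses and imperfect CSI also remain to be studied.

\appendices

\section{Known Results}\label{AppKnown}

\emph{(R1) Sample covariance matrices.} Let $\mb S=K^{-1}\sum_k\mb h_k\mb h_k^H$ and $\beta=N/K$. With probability at least $1-e^{-t^2}$, we have $\lmax(\mb S)\le(1+\sqrt\beta+t/\sqrt K)^2$ \cite[Ch.~6]{AS}. Also $\E\|\mb S-\Id\|\le C(\sqrt\beta+\beta)$ \cite[Ch.~4]{Ver}. Suppose $\beta\to\beta_0\in[0,\infty)$. The eigenvalue distribution of $(\mb S-\Id)/\sqrt\beta$ then converges weakly in probability to the law $\nu$ with density
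\begin{equation}\label{EqNu}
\frac{\sqrt{\big(4-(t-\sqrt{\beta_0})^2\big)^+}}{2\pi(1+\sqrt{\beta_0}\,t)},
\end{equation}
plus an atom at $-1/\sqrt{\beta_0}$ if $\beta_0>1$. This is the Mar\v{c}enko--Pastur law for $\beta_0>0$ and the Bai--Yin law for $\beta_0=0$ \cite{Bai}.

\emph{(R2) Restricted isometry} \cite[Th.~3.3]{ALPT}. Let $X_1,\dots,X_K$ be independent centered vectors in $\mathbb R^n$. Suppose that their inner products with unit vectors have sub-exponential norm at most $\psi$. Let $m\le\min(K,n)$. Except with probability $Ce^{-c\sqrt m}+2\Prob(\max_k|\,\|X_k\|^2/n-1|\ge1/4)$, every unit vector $\mb a$ with at most $m$ nonzero entries satisfies
\[
\Big|\frac1n\Big\|\sum_ka_kX_k\Big\|^2-1\Big|\le C(\psi+2)^2\sqrt{\frac mn}\,\ln\frac{eK\sqrt n}{m^{3/2}}+\frac14 .
\]

\emph{(R3) Gaussian min-max theorem} \cite{Gordon,TOH}. Let $\mb\Gamma,\mb g,\mb g'$ have independent real standard Gaussian entries. For compact sets of $\mb w$ and $\mb z$, and a continuous function $F$, put
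\[
\Psi=\min_{\mb w}\max_{\mb z}\ \big[\mb z^T\mb\Gamma\mb w+F(\mb w,\mb z)\big],\qquad
\Psi'=\min_{\mb w}\max_{\mb z}\ \big[\|\mb w\|\mb g^T\mb z+\|\mb z\|\mb g'^T\mb w+F(\mb w,\mb z)\big].
\]
Then $\Prob(\Psi<t)\le2\Prob(\Psi'\le t)$. If both sets are convex and $F$ is convex-concave, then also $\Prob(\Psi>t)\le2\Prob(\Psi'\ge t)$.

\emph{(R4) Lower deviations} \cite[Cor.~3]{BLM}. Let $Z$ be a function of independent variables. Let $Z_k'$ be obtained by replacing the $k$th variable with an independent copy. Suppose that $\sum_k\E'[((Z_k'-Z)^+)^2]\le V$ almost surely, where $\E'$ averages over the copies. Then $\Prob(Z<\E Z-t)\le e^{-t^2/(4V)}$.

\emph{(R5) Channel norms} \cite{DZ}. For fixed $s\in(0,1)$, we have $N^{-1}\ln\Prob(\|\mb h_k\|^2\le sN)\to-(s-1-\ln s)$. If $t\to\infty$ and $t=o(\sqrt N)$, then
\begin{equation}\label{EqMD}
\ln\Prob\big(x_k(\Id)\le-t\big)=-(1+o(1))\,t^2/2 .
\end{equation}
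If $\ln K=o(N)$, then $\max_k|\,\|\mb h_k\|^2/N-1|=o_P(1)$.

\emph{(R6) Nets.} A subset of a ball of radius $R$ in a real normed space of dimension $d$ contains an $\epsilon R$-net of size at most $(3/\epsilon)^d$, for $\epsilon\le1$. As in \cite{CP}, we apply this to the factors of $\mb H=\mb U\mb\Lambda\mb U^H$. Here $\mb U$ is an $N\times r$ isometry, and $\mb\Lambda$ is nonnegative and diagonal with $\nt{\mb H}\le R$. We obtain at most $(3/\epsilon)^{3Nr}$ pairs $(\mb U',\mb\Lambda')$ of the same type. Each such $\mb H$ has a pair with
\begin{equation}\label{EqLowRank}
\|\mb U-\mb U'\|\le\epsilon,\qquad \nt{\mb H-\mb U'\mb\Lambda'\mb U'^H}\le3\epsilon R .
\end{equation}

\section{Proof of Lemma \ref{LemRepair}}\label{AppRepair}

The proof has three steps. We establish an isometry property for sparse weights, bound the negative parts of low-rank forms, and combine the two.

Adding users with zero weight, we may assume $K\ge N^2$. This does not change $\ell$. We fix small absolute constants, first $\delta$ and then $\theta$. Set $\eta=\sqrt\delta/8$ and $m=\lfloor\theta N^2/\ell^2\rfloor$, and note that $m\to\infty$. With $q=m/N^2$, the quantities
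\begin{equation}\label{EqSmall}
\sqrt q\,\ln\frac{eKN}{m^{3/2}}=\sqrt q\,\Big(\ell+\frac32\ln\frac1q\Big),\qquad
q\ln\frac{2eK}{m}=q\Big(\ell+\ln\frac2q\Big)
\end{equation}
are as small as we wish when $\theta$ is small, uniformly in $\ell\ge1$.

\noindent\textbf{Step 1: Sparse weights.}
Apply (R2) to $X_k=\mb h_k\mb h_k^H-\Id$ in the space of Hermitian matrices with the Frobenius norm, so that $n=N^2$. The sub-exponential norm is bounded by an absolute constant. By (R5), the squared norms $\|\mb h_k\|^4-2\|\mb h_k\|^2+N$ are all $N^2(1+o_P(1))$. The Frobenius norm of $\sum_ka_kX_k$ equals $\nt{\mb Y_{\mb a}}$. Hence, w.h.p.,
\begin{equation}\label{EqRIP}
\tfrac12N\|\mb a\|\le\nt{\mb Y_{\mb a}}\le2N\|\mb a\|
\end{equation}
for all $\mb a$ with at most $m$ nonzero entries. Since $\mb a^T\mb x(\mb A)=\tau(\mb A\mb Y_{\mb a})$, it follows that
\begin{equation}\label{EqRIPdual}
\|\mb x_T(\mb A)\|\le2N\nt{\mb A}\quad\text{for all Hermitian }\mb A\text{ and all }|T|\le m .
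\end{equation}

\noindent\textbf{Step 2: Low-rank forms.}
We claim that, w.h.p., for all $|T|\le m$ and all $\mb R\succeq\mb 0$ of rank at most $r=\lfloor\delta N\rfloor$,
\begin{equation}\label{EqNeg}
\|\mb x_T(\mb R)^-\|\le\tfrac18N\nt{\mb R},\qquad \|\mb x_T(\Id)^-\|\le\eta N .
\end{equation}
For fixed $\mb A\succeq\mb 0$ with $\nt{\mb A}\le1$, (\ref{EqTail}) gives $\E\exp((x_k(\mb A)^-)^2/4)\le2$. A union bound over $T$ yields
\[
\Prob\Big(\max_{|T|\le m}\|\mb x_T(\mb A)^-\|\ge sN\Big)\le(2eK/m)^me^{-s^2N^2/4}.
\]
Taking $\mb A=\Id$ and $s=\eta$ proves the second inequality when $\theta$ is small, by (\ref{EqSmall}).

For the first inequality, take the net (\ref{EqLowRank}) with $R=1$ and $\epsilon=1/200$. Choose $\delta$ so that $3\delta\ln600\le2^{-12}$, and $\theta$ so that $m\ln(2eK/m)\le2^{-12}N^2$. With $s=1/16$, the bound $N/16$ then holds w.h.p. at every net point. By (\ref{EqRIPdual}), passing to a general $\mb R$ with $\nt{\mb R}=1$ adds at most $6\epsilon N<N/16$. This proves (\ref{EqNeg}).

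\noindent\textbf{Step 3: General weights.}
Let $\mb p\in\Delta_K$, $\mb Y=\mb Y_{\mb p}$ and $\Lambda=\lmax(\mb Y)^+$. Sort the users by decreasing weight and split them into consecutive blocks $T_0,T_1,\dots$ of size $m$, the last possibly shorter. As in \cite{CRT}, we have $\|\mb p_{T_j}\|\le m^{-1/2}\sum_{k\in T_{j-1}}p_k$ for $j\ge1$. Set
\[
A=N\|\mb p_{T_0}\|,\qquad B=N/\sqrt m\le C\ell .
\]
Then $N\sum_{j\ge1}\|\mb p_{T_j}\|\le B$. Applying (\ref{EqRIP}) and (\ref{EqNeg}) to each block gives
\begin{equation}\label{EqThree}
\nt{\mb Y}\ge\tfrac12A-2B,\qquad
\tau(\mb Y)\ge-\eta(A+B),\qquad
\tau(\mb R\mb Y)\ge-\tfrac18(A+B)\nt{\mb R},
\end{equation}
the last for every $\mb R\succeq\mb 0$ of rank at most $r$. The second bound implies
\[
\tau(\mb Y^-)=\tau(\mb Y^+)-\tau(\mb Y)\le D\triangleq\Lambda+\eta(A+B).
\]

Now let $\mb R$ be the part of $\mb Y^-$ carried by its $r$ largest eigenvalues. Then $\tau(\mb R\mb Y)=-\nt{\mb R}^2$, so $\nt{\mb R}\le(A+B)/8$. The other eigenvalues of $\mb Y^-$ are at most $D/\delta$, so $\nt{\mb Y^--\mb R}\le D/\sqrt\delta$. Therefore
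\[
\tfrac12A-2B\le\nt{\mb Y}\le\Lambda+\frac D{\sqrt\delta}+\frac{A+B}8=(1+\delta^{-1/2})\Lambda+\frac{A+B}4 .
\]
Thus $A\le C(\Lambda+B)$. As $N\|\mb p\|\le A+B$, this proves (\ref{EqSpread}).

Finally, let $\mb p$ attain the minimum in (\ref{EqDual}). For every $\mb M\in\cM$,
\[
u=\lmax(\mb Y_{\mb p})\ge\mb p^T\mb x(\mb M)\ge\kappa-\|\mb p\|\,\|(\kappa\mb 1-\mb x(\mb M))^+\| ,
\]
and (\ref{EqRepair}) follows from (\ref{EqSpread}).\hfill$\blacksquare$

\section{Proof of Lemma \ref{LemCompare}}\label{AppCompare}

We use a Lindeberg replacement, following the approach of \cite{MSa,BM}. Let $\phi(t)=(t^+)^2$ and fix $s>0$. For processes $t_1,\dots,t_K$ indexed by $\cN$, put
\[
F=-\frac1s\ln\sum_{\mb M\in\cN}\exp\Big(-s\sum_k\phi(a_k-t_k(\mb M))\Big).
\]
This differs from $\min_{\mb M}\sum_k\phi(a_k-t_k(\mb M))$ by at most $BK/s$. Since $s$ is arbitrary, it suffices to show that replacing one $t_k=x_k$ by $\gamma_k$ changes $\E F$ by $o(1)$, uniformly in $k$.

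Condition on all the other terms. Then $F$ is a constant plus
\[
\Theta=-\frac1s\ln W,\qquad W=\big\langle e^{-s\phi(a_k-t_k(\mb M))}\big\rangle\in(0,1],
\]
where $\langle\cdot\rangle$ is the average under a fixed probability measure on $\cN$. By Jensen's inequality, $0\le\Theta\le\langle\phi(a_k-t_k(\mb M))\rangle$. By (\ref{EqMoments}), $\E\Theta^2$ is then bounded in terms of $B$ and $L$. Truncating $\Theta$ at a level $A$ changes its mean by at most $C/A$. The truncated variable is a continuous function of $W\in[0,1]$, so it can be approximated uniformly by a polynomial in $W$.

It remains to compare $\E W^j$ for each fixed $j$. This is an average, over $\mb M_1,\dots,\mb M_j\in\cN$, of the expectation of one bounded continuous function of
\[
(a_k,t_k(\mb M_1),\dots,t_k(\mb M_j)).
\]
Consider any sequence of such matrices. Along a subsequence, the law of $a_k$ and the covariances $\tau(\mb M_i\mb M_{i'})$ converge. A fixed linear combination of the $x_k(\mb M_i)$ has the form $N^{-1/2}\sum_l\mu_l(E_l-1)$ with bounded $\mu_l$. Its third absolute moments sum to $O(N^{-1/2})$. By Lyapunov's theorem and the Cram\'er--Wold device, the vector above has the same limit law for $t_k=x_k$ and for $t_k=\gamma_k$. The difference of the two expectations therefore tends to zero uniformly in the matrices, as required.\hfill$\blacksquare$

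\section{Proof of Theorem \ref{ThMain}, Part 1}\label{AppSub}

Passing to subsequences, we may assume $\beta=N/K\to\beta_0\in[0,\infty]$. Uniform weights in (\ref{EqDual}) give $v\le\lmax(\mb S)$. By (R1) with $t=N^{1/4}$, w.h.p.,
\begin{equation}\label{EqUpper}
v-1\le\lmax(\mb S)-1\le(1+o(1))(2\sqrt\beta+\beta).
\end{equation}
If $\beta_0=\infty$, the covariance $\mb Q=\mb S/\tr(\mb S)$ gives
\[
v\ge\frac{\min_k\|\mb h_k\|^4}{\sum_j\|\mb h_j\|^2}=(1-o_P(1))\beta ,
\]
which matches (\ref{EqUpper}). Assume from now on that $\beta_0<\infty$. We construct a covariance, compute its mean gain, bound the spread between users, and apply Lemma~\ref{LemRepair}.

\noindent\textbf{Step 1: The covariance.}
Let $\mb W=(\mb S-\Id)/\sqrt\beta$, and let $t_+=2+\sqrt{\beta_0}$ be the right edge of $\nu$. Fix $\eta>0$ and put $z=t_++2\eta$. By (\ref{EqUpper}) and (R5), w.h.p. $\lmax(\mb W)\le t_++\eta$ and $\max_k\|\mb h_k\|^2\le2N$. We work on this event and set
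\[
\mb R=(z\Id-\mb W)^{-1},\qquad \mb M=\mb R^2/\tau(\mb R^2)\in\cM .
\]
By (R1), $\tau(\mb R^j)\to I_j\triangleq\int(z-t)^{-j}\,\mathrm d\nu(t)>0$ in probability, for $j=1,2$.

\noindent\textbf{Step 2: The mean gain.}
Since $\mb R^2\mb W=z\mb R^2-\mb R$,
\[
\bar x\triangleq\frac1K\sum_kx_k(\mb M)=\sqrt{N\beta}\;\tau(\mb M\mb W)=\sqrt{N\beta}\,\big(z-I_1/I_2+o_P(1)\big).
\]
The density (\ref{EqNu}) vanishes like a square root at $t_+$. As $\eta\downarrow0$, $I_1$ therefore stays bounded and $I_2\to\infty$, so $z-I_1/I_2\to t_+$.

\noindent\textbf{Step 3: The spread.}
Let $\mb W_k=\mb W-(\sqrt\beta/N)\mb h_k\mb h_k^H\preceq\mb W$, which is independent of $\mb h_k$, and let $\mb R_k=(z\Id-\mb W_k)^{-1}$. Put $a_k=\mb h_k^H\mb R_k\mb h_k/N$ and $b_k=\mb h_k^H\mb R_k^2\mb h_k/N$. The Sherman--Morrison formula gives
\[
\frac{\mb h_k^H\mb R^2\mb h_k}{N}=\frac{b_k}{(1-\sqrt\beta\,a_k)^2},\qquad
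\frac1{1-\sqrt\beta\,a_k}=1+\frac{\sqrt\beta}N\mb h_k^H\mb R\mb h_k\in\Big[1,1+\frac{2\sqrt\beta}\eta\Big].
\]
Also $0\le b_k\le2/\eta^2$. So all pairs $(a_k,b_k)$ lie in a convex region on which $b/(1-\sqrt\beta a)^2$ is Lipschitz, with a constant independent of $N$.

Eigenvalue interlacing gives $|\tau(\mb R_k^j)-\tau(\mb R^j)|\le\eta^{-j}/N$. Hence $a_k$ and $b_k$ are within $C\zeta_k/\sqrt N$ of $\tau(\mb R)$ and $\tau(\mb R^2)$, respectively, where
\[
\zeta_k=1+\big(|x_k(\mb R_k)|+|x_k(\mb R_k^2)|\big)\,1_{\{\lmax(\mb W_k)\le t_++\eta\}} .
\]
It follows that, w.h.p., $|x_k(\mb M)-x_j(\mb M)|\le C(\zeta_k+\zeta_j)$ for all $j,k$. By independence and (\ref{EqMoments}), $\E\zeta_k^2\le C$. Therefore $\|\bar x\mb 1-\mb x(\mb M)\|=O_P(\sqrt K)$.

\noindent\textbf{Step 4: All users.}
Apply Lemma~\ref{LemRepair} with $\kappa=\bar x$. Since $\sqrt K=o(N)$, we get $u\ge\bar x-(u^++1)\,o_P(1)$. As $\sqrt{N\beta}=N/\sqrt K\to\infty$, this yields
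\[
v-1=u/\sqrt N\ge\sqrt\beta\,\big(z-I_1/I_2-o_P(1)\big).
\]
Letting $\eta\downarrow0$ gives the lower bound matching (\ref{EqUpper}).\hfill$\blacksquare$

\section{Proof of Theorem \ref{ThMain}, Part 2}\label{AppCrit}

Here $K/N^2\to\alpha$. The steps are as follows.
\begin{enumerate}
\item Reduce the Gaussian model to an auxiliary problem.
\item Prove achievability below $\kappa^\star(\alpha)$.
\item Bound the norm of any covariance that serves all users.
\item Prove a positive deficit in the Gaussian model above $\kappa^\star(\alpha)$.
\item Separate the large eigenvalues and conclude the converse.
\end{enumerate}

\noindent\textbf{Step 1: The auxiliary problem.}
For a compact set $\mathcal S\subseteq\cM$ and $\mb a\in\mathbb R^K$, let
\[
\Psi=\min_{\mb M\in\mathcal S}\|(\mb a-\boldsymbol\gamma(\mb M))^+\|=\min_{\mb M\in\mathcal S}\ \max_{\mb z\ge\mb 0,\ \|\mb z\|\le1}\mb z^T(\mb a-\boldsymbol\gamma(\mb M)).
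\]
In a basis that is orthonormal for $\nt{\cdot}$, the map $\boldsymbol\gamma$ is a $K\times N^2$ standard Gaussian matrix $\mb\Gamma$. By symmetry of the Gaussian law, the auxiliary problem in (R3) can be written as
\begin{equation}\label{EqAux}
\Psi'=\min_{\mb M\in\mathcal S}\ \max_{\mb z\ge\mb 0,\ \|\mb z\|\le1}\Big[\mb z^T(\mb a-\nt{\mb M}\,\mb g)-\|\mb z\|\,N\tau(\mb M\mb G_0)\Big].
\end{equation}
The inner maximum is at most
\begin{equation}\label{EqInner}
\Big(\|(\mb a-\nt{\mb M}\,\mb g)^+\|-N\tau(\mb M\mb G_0)\Big)^+ ,
\end{equation}
with equality whenever $\mb a-\nt{\mb M}\,\mb g$ has a positive entry.

\noindent\textbf{Step 2: Achievability.}
Let $\kappa<\kappa^\star(\alpha)$ and choose $b$ with $\sqrt\alpha\,\Phi(\kappa,\sigma_b)<w_b$. Take $\mb a=\kappa\mb 1$, $L=2f_b(3)$, and the convex set $\mathcal S=\{\mb M\in\cM:\|\mb M\|\le L\}$, which contains $\Id$.

The water-filling matrix $\mb M=f_b(\mb G_0)/\tau(f_b(\mb G_0))$ lies in $\mathcal S$ w.h.p. It satisfies $\nt{\mb M}\to\sigma_b$ and $\tau(\mb M\mb G_0)\to w_b$ in probability. By the law of large numbers,
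\[
\|(\kappa\mb 1-\nt{\mb M}\,\mb g)^+\|/N\to\sqrt\alpha\,\Phi(\kappa,\sigma_b).
\]
So $\Psi'=0$ w.h.p., and (R3) gives $\Psi\le1$ w.h.p. Moreover, $\Psi^2/K\le\|\kappa\mb 1-\boldsymbol\gamma(\Id)\|^2/K$, which has a bounded second moment. Hence $\E\Psi^2/K\to0$.

Let $\cN\subseteq\mathcal S$ be an $\epsilon$-net for $\nt{\cdot}$ with $\ln|\cN|\le N^2\ln(3L/\epsilon)$. Since $\E\|\mb\Gamma\|^2\le C(K+N^2)$, we have $\limsup\E Z_\gamma\le C\epsilon^2$, with $C$ depending only on $\alpha$. By Lemma~\ref{LemCompare}, the same holds for $Z_x$. As $\epsilon$ is arbitrary,
\[
\min_{\mb M\in\cM}\|(\kappa\mb 1-\mb x(\mb M))^+\|=o_P(N).
\]
Lemma~\ref{LemRepair} now gives $u\ge\kappa-o_P(1)$.

\noindent\textbf{Step 3: A norm bound.}
For the converse, fix $\kappa>\kappa^\star(\alpha)$ and $\epsilon_0>0$. Call $\mb M\in\cM$ \emph{feasible} if $x_k(\mb M)\ge\kappa$ for all $k$. We show that a feasible matrix exists with probability at most $\epsilon_0+o(1)$.

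By (\ref{EqMoments}) and H\"older's inequality, $\E\,x_1(\mb M)^-=\frac12\E|x_1(\mb M)|\ge\nt{\mb M}/6$. Let $\varepsilon_k$ be independent random signs. Symmetrization and contraction \cite{LT} give
\[
\E\sup_{\mb M\in\cM}\Big|\frac1K\sum_kx_k(\mb M)^--\E\,x_1(\mb M)^-\Big|
\le\frac{4\sqrt N}K\,\E\Big\|\sum_k\varepsilon_k(\mb h_k\mb h_k^H-\Id)\Big\|\le C .
\]
The last step applies (R1) separately to the terms of each sign. A feasible $\mb M$ has $x_k(\mb M)^-\le\kappa^-$ for all $k$. By Markov's inequality, there is a constant $\bar\sigma\ge1$ such that, with probability at least $1-\epsilon_0$, every feasible $\mb M$ satisfies $\nt{\mb M}\le\bar\sigma$.

\noindent\textbf{Step 4: The Gaussian deficit.}
For every $\sigma\ge1$ there is $b<2$ with
\begin{equation}\label{EqGap}
\sqrt\alpha\,\Phi(\kappa,\sigma)-b-\sigma\sqrt{m_2(b)}>0 .
\end{equation}
Indeed, $\sigma_b$ is continuous, tends to $1$ as $b\to-\infty$, and tends to $\infty$ as $b\to2$. If $\sigma>1$, choose $b$ with $\sigma_b=\sigma$. Then $b+\sigma\sqrt{m_2(b)}=w_b$, and (\ref{EqGap}) holds because $\kappa>\kappa^\star(\alpha)$. If $\sigma=1$, let $b\to-\infty$, so that $b+\sqrt{m_2(b)}=b+\sqrt{1+b^2}\to0$.

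By compactness, there are a finite set $\mathcal B$ and $c_0>0$ with the following property. For each $\sigma\in[1,2\bar\sigma]$, some $b\in\mathcal B$ makes the left side of (\ref{EqGap}) at least $3c_0$.

Take $\mathcal S=\{\mb M\in\cM:\nt{\mb M}\le2\bar\sigma\}$. Let $\mb a$ have i.i.d. entries with mean $\kappa$ and bounded fourth moment, independent of the Gaussian variables. Write $\sigma=\nt{\mb M}$, which is at least $1$. Uniformly over $\mb M\in\mathcal S$ and $b\in\mathcal B$,
\begin{align*}
\tau(\mb M\mb G_0)&\le b+\sigma\nt{(\mb G_0-b\Id)^+}=b+\sigma\sqrt{m_2(b)}+o_P(1),\\
\|(\mb a-\sigma\mb g)^+\|/N&\ge\sqrt\alpha\,\Phi(\kappa,\sigma)-o_P(1).
\end{align*}
The second line uses Chebyshev's inequality, Lipschitz continuity in $\sigma$, and Jensen's inequality in $a_1$. By (\ref{EqInner}), $\Psi'\ge2c_0N$ w.h.p. Applying (R3) conditionally on $\mb a$ gives $\Psi\ge c_0N$ w.h.p. Consequently, for any nonempty finite sets $\cN\subseteq\mathcal S$,
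\begin{equation}\label{EqGaussLow}
\liminf\E Z_\gamma\ge c_0^2/\alpha\triangleq3c_1 .
\end{equation}
The constant $c_1$ depends only on $\alpha$, $\kappa$ and $\bar\sigma$.

\noindent\textbf{Step 5: The large eigenvalues.}
Fix $\epsilon\le1/(10\bar\sigma)$ and then $\delta\le\epsilon^2$, both to be chosen small. Let $r=\lfloor\delta N\rfloor$. Take the pairs $(\mb U',\mb\Lambda')$ of (R6) with $R=\bar\sigma$, and write $\mb H'=\mb U'\mb\Lambda'\mb U'^H$. For each pair, let $\cN'$ be an $\epsilon$-net, for $\nt{\cdot}$, contained in
\begin{equation}\label{EqBulk}
\{\mb M\in\cM:\ \|\mb M\|\le2/\delta,\ \ \nt{\mb M}\le2\bar\sigma,\ \ \mb M\mb U'=\mb 0\}.
\end{equation}
We may take $\ln|\cN'|\le N^2\ln(6\bar\sigma/\epsilon)$. Define
\[
Z(\mb U',\mb\Lambda')=\frac1K\min_{\mb M'\in\cN'}\|(\kappa\mb 1-\mb x(\mb H')-\mb x(\mb M'))^+\|^2 .
\]

\emph{A feasible matrix makes some $Z$ small.} Let $\mb M$ be feasible with $\nt{\mb M}\le\bar\sigma$. Let $\mb H=\mb U\mb\Lambda\mb U^H$ be the part carried by its $r$ largest eigenvalues, and put $\mb M_1=\mb M-\mb H$. Then $\|\mb M_1\|\le1/\delta$ and $\tau(\mb H)\le\sqrt\delta\,\bar\sigma\le\epsilon\bar\sigma$.

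Choose a pair as in (\ref{EqLowRank}), and let $\mb\Pi=\Id-\mb U'\mb U'^H$ and $\mb M_2=\mb\Pi\mb M_1\mb\Pi$. Since $\mb M_1\mb U=\mb 0$ and $\|\mb U\mb U^H-\mb U'\mb U'^H\|\le2\epsilon$, we have $\nt{\mb M_2-\mb M_1}\le4\epsilon\bar\sigma$. Thus $1-5\epsilon\bar\sigma\le\tau(\mb M_2)\le1$. The matrix $\mb M_2/\tau(\mb M_2)$ lies in (\ref{EqBulk}) and is within $10\epsilon\bar\sigma^2$ of $\mb M_2$. Hence some $\mb M'\in\cN'$ satisfies
\[
\nt{\mb M-\mb H'-\mb M'}\le18\,\epsilon\bar\sigma^2 .
\]
Summing the square of (\ref{EqRIPdual}) over $\lceil K/m\rceil$ blocks gives, w.h.p., $\|\mb x(\mb A)\|^2\le C_\alpha K\nt{\mb A}^2$ for all Hermitian $\mb A$. Choose $\epsilon$ so that $C_\alpha(18\epsilon\bar\sigma^2)^2<c_1$. Feasibility of $\mb M$ then implies $Z(\mb U',\mb\Lambda')<c_1$.

\emph{No $Z$ is small.} Fix a pair. The variable $a_k=\kappa-x_k(\mb H')$ depends only on $\mb U'^H\mb h_k$. The variables $x_k(\mb M')$, $\mb M'\in\cN'$, depend only on $\mb\Pi\mb h_k$, so they are independent of $a_k$. By (\ref{EqMoments}), $a_k$ has mean $\kappa$ and bounded fourth moment. Lemma~\ref{LemCompare} and (\ref{EqGaussLow}) apply to every sequence of pairs. Hence $\E Z(\mb U',\mb\Lambda')\ge2c_1$ for all pairs once $N$ is large.

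Replace $\mb h_k$ by an independent copy, and let $x_k'$ be the corresponding form. Keeping the old minimizer $\mb M'$ shows that $Z$ increases by at most $K^{-1}(\kappa-x_k'(\mb H'+\mb M'))^2$. Since $\nt{\mb H'+\mb M'}\le3\bar\sigma$, (\ref{EqMoments}) shows that (R4) applies with $V=C/K$. Here $C$ depends only on $\kappa$ and $\bar\sigma$. Thus
\[
\Prob\big(Z(\mb U',\mb\Lambda')<c_1\big)\le e^{-c_2K},
\]
where $c_2>0$ does not depend on $\delta$. There are at most $(3/\epsilon)^{3\delta N^2}$ pairs. Choosing $\delta$ with $3\delta\ln(3/\epsilon)<c_2\alpha$, we find that w.h.p. no pair has $Z<c_1$.

It follows that $\limsup\Prob(u\ge\kappa)\le\epsilon_0$. As $\epsilon_0$ is arbitrary, the proof is complete.\hfill$\blacksquare$

\section{Proof of Theorem \ref{ThMain}, Parts 3 and 4}\label{AppSuper}

\noindent\textbf{Step 1: Upper bounds.}
Let $s=s(N)\in(0,1)$ be such that, w.h.p., at least $N^2$ users have $\|\mb h_k\|^2\le sN$. Select $N^2$ users by taking the smallest norms. Their directions $\mb e_k=\mb h_k/\|\mb h_k\|$ remain independent and uniform. Let $\mb S'$ be the average of $N\mb e_k\mb e_k^H$ over these users. Uniform weights on them give $v\le s\,\lmax(\mb S')$ w.h.p.

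The matrix $\mb S'$ has the law of the conditional mean, given the directions, of a sample covariance matrix of $N^2$ Gaussian vectors. Jensen's inequality and (R1) give $\E\lmax(\mb S')\le1+C/\sqrt N$. Since $\lmax(\mb S')\ge1$, Markov's inequality yields
\begin{equation}\label{EqWeak}
v\le s+O_P(N^{-1/2}).
\end{equation}

In part 3, let $t=\sqrt{2\ln(K/N^2)}$ and fix $\epsilon\in(0,1)$. By (\ref{EqMD}), the number of users with $x_k(\Id)\le-(1-\epsilon)t$ is binomial with mean much larger than $N^2$. Taking $s=1-(1-\epsilon)t/\sqrt N$ in (\ref{EqWeak}) gives $u\le-(1-\epsilon)t+O_P(1)$.

In part 4, (R5) shows that (\ref{EqWeak}) applies to any fixed $s<1$ above the root.

\noindent\textbf{Step 2: Lower bounds.}
In part 4, (R5) and a union bound show that $v_{\rm iso}$ exceeds, w.h.p., any fixed $s$ below the root.

In part 3, let $\kappa=-(1+\epsilon)t$. Passing to subsequences, there are two cases. If $\ln K>\ln^2N$, then $t^2\sim2\ln K$. A union bound with (\ref{EqTail}) gives $u\ge\min_kx_k(\Id)\ge\kappa$ w.h.p.

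If $\ln K\le\ln^2N$, then integrating (\ref{EqTail}) gives
\[
\E\|(\kappa\mb 1-\mb x(\Id))^+\|^2\le2Ke^{-\kappa^2/2}\le2N^2e^{-\epsilon t^2}.
\]
Apply Lemma~\ref{LemRepair} with $\mb M=\Id$ and $\ell=1+t^2/2$. Either $u\ge0>\kappa$, or
\[
u\ge\kappa-O_P\big(t^2e^{-\epsilon t^2/2}\big)=\kappa-o_P(1).
\]
Since $\epsilon$ is arbitrary, $u=-(1+o_P(1))t$.\hfill$\blacksquare$

\end{document}
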